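\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Polynomial $\chi$-binding functions for graphs\\ excluding a double broom of diameter four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{double $t$-broom} is the tree obtained from a three-vertex path by attaching $t$ leaves to each of its ends. We prove that, for every $t$, graphs with no induced double $t$-broom are polynomially $\chi$-bounded. This generalizes both the polynomial $\chi$-boundedness of $t$-broom-free graphs, due to Liu, Schroeder, Wang and Yu, and that of $P_5$-free graphs, due to Nguyen. The proof is a reduction to Nguyen's theorem. As a tool we show that if a tree $T$ has the Erd\H{o}s--Hajnal property, then $\{T,mK_{r,r}\}$-free graphs have chromatic number bounded by a single polynomial in $m$, $r$ and the clique number.
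\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. We write $\chi(G)$ for the chromatic number of $G$ and $\omega(G)$ for its clique number. A class of graphs is \emph{$\chi$-bounded} if some function $f$, called a \emph{$\chi$-binding function}, satisfies $\chi(G)\le f(\omega(G))$ for all its members $G$. It is \emph{polynomially $\chi$-bounded} if $f$ can be a polynomial.

Gy\'arf\'as \cite{Gy75} and Sumner \cite{Su} conjectured that $T$-free graphs are $\chi$-bounded for every tree $T$. This is known for paths \cite{Gy87} and for trees of radius two \cite{KP}, among others; see \cite{BB} for recent progress on general trees. A $\chi$-bounded class need not be polynomially $\chi$-bounded \cite{BDW}, but the following strengthening has been studied intensively. Following \cite{CSSS}, call a tree $T$ \emph{good} if $T$-free graphs are polynomially $\chi$-bounded.

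\begin{conjecture}[Polynomial Gy\'arf\'as--Sumner conjecture]\label{conj}
Every tree is good.
\end{conjecture}

Liu, Schroeder, Wang and Yu \cite{LSWY} proved this for the \emph{$t$-broom}, which is the star $K_{1,t+1}$ with one edge subdivided. Scott, Seymour and Spirkl \cite{SSS3} then proved it for all trees of diameter three. Every tree of larger diameter contains the five-vertex path $P_5$. That case goes back to a problem of Gy\'arf\'as \cite{Gy87} and was settled only recently.

\begin{theorem}[Nguyen \cite{NgP5}]\label{thm:P5}
There is a constant $d_0$ such that every $P_5$-free graph $G$ satisfies $\chi(G)\le\omega(G)^{d_0}$.
\end{theorem}

We know of no published proof that any other tree of diameter at least four is good. For $P_6$, a quasi-polynomial bound was obtained in \cite{HZZ6}.

In this paper we treat an infinite family of trees of diameter four. The \emph{double $t$-broom} $D_t$ is obtained from a three-vertex path by attaching $t$ leaves to each end; see Figure~\ref{fig}. Thus $D_1=P_5$, and $D_t$ contains the $t$-broom as an induced subgraph.

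\begin{figure}[htb]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt}]
\node[v] (b) at (0,0) {};
\foreach \s in {-1,1}{
  \node[v] (a) at (1.2*\s,0) {};
  \draw (b)--(a);
  \foreach \y in {0.8,0.4,-0.8}{\node[v] (l) at (2.4*\s,\y) {}; \draw (a)--(l);}
  \node at (2.4*\s,-0.1) {$\vdots$};
}
\end{tikzpicture}
\caption{The double $t$-broom $D_t$.}\label{fig}
\end{figure}

\begin{theorem}\label{thm:main}
For every positive integer $t$ there is a constant $c$ such that every $D_t$-free graph $G$ satisfies $\chi(G)\le\omega(G)^c$.
\end{theorem}

Equivalently, every tree of diameter four whose center has degree two is good. The exponent has to grow with $t$. Indeed, graphs with independence number at most $2t$ are $D_t$-free, so the usual lower bounds on Ramsey numbers apply.

Theorem~\ref{thm:main} falls well short of Conjecture~\ref{conj}. We use Theorem~\ref{thm:P5} rather than reprove it, and our argument covers neither longer double brooms nor trees with a leaf at the center.

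One ingredient holds more generally. A graph $H$ has the \emph{Erd\H{o}s--Hajnal property} \cite{EH} if there is an integer $b\ge1$ such that every $n$-vertex $H$-free graph has a clique or an independent set of size at least $n^{1/b}$. The path $P_5$ has this property \cite{NSS}, and the property is preserved under substitution \cite{APS}. So $D_t$ has it too. All paths are now known to have it as well \cite{HZZ,NgEH}. Let $mK_{r,r}$ denote the disjoint union of $m$ copies of $K_{r,r}$.

\begin{theorem}\label{thm:many}
Let $T$ be a tree with at least three vertices that has the Erd\H{o}s--Hajnal property. There is a constant $c$ such that, for all positive integers $m$ and $r$, every $\{T,mK_{r,r}\}$-free graph $G$ satisfies $\chi(G)\le(2mr\,\omega(G))^c$.
\end{theorem}

The point is that $c$ does not depend on $m$ or $r$. We apply the theorem with both of them polynomial in $\omega(G)$.

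To prove Theorem~\ref{thm:main}, we cut almost all of $G$ into cells of small chromatic number, each built around a large induced complete bipartite subgraph. We then sort the cells into polynomially many classes. Within a class, the dense pairs of cells form a $P_5$-free graph, and the remaining edges between cells form a graph of small maximum degree.

Building cells around complete multipartite subgraphs is the template method of Gy\'arf\'as, Szemer\'edi and Tuza \cite{GST}, versions of which appear in \cite{KP,LSWY,SSS3}. The use of the Erd\H{o}s--Hajnal property to obtain polynomial $\chi$-bounds follows Nguyen \cite{NgP5}. The proof of Theorem~\ref{thm:many} combines linear programming duality with $\eps$-nets, in the manner of Alon and Kleitman \cite{AK}.

Section~\ref{sec:structure} contains the structural lemmas. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. We prove Theorem~\ref{thm:many} in Section~\ref{sec:many}, which does not depend on Sections~\ref{sec:structure} and~\ref{sec:main}.

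We use the following notation. Let $[k]=\{1,\dots,k\}$. For $X\subseteq V(G)$ we write $\chi(X)$ for $\chi(G[X])$. The neighborhood of a vertex $v$ is $N(v)$, and a \emph{non-neighbor} of $v$ is a vertex outside $N(v)\cup\{v\}$. Two sets are \emph{complete} (respectively, \emph{anticomplete}) to each other if they are disjoint and all (respectively, none) of the possible edges between them are present. We use the same words for single vertices.

The Ramsey number $R(k,\ell)$ is the least $n$ such that every $n$-vertex graph has an independent set of size $k$ or a clique of size $\ell$. Recall that $R(k,\omega+1)\le(\omega+1)^{k-1}$.

\section{Structure of double $t$-broom-free graphs}\label{sec:structure}

In this section and the next, $t$ is fixed and $G$ is a $D_t$-free graph with $\omega=\omega(G)\ge2$. A quantity is \emph{polynomial} if it is at most $\omega^c$ for some $c$ depending only on $t$.

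A \emph{brush} at a vertex $v$ is a pair $(a,L)$, where $a$ is a neighbor of $v$ and $L$ is an independent set of $t$ non-neighbors of $v$ that is complete to $a$. We identify the brush with the set $\{a\}\cup L$. Since $G$ is $D_t$-free,
\begin{equation}\label{eq:brush}
\text{no two brushes at the same vertex are anticomplete.}
\end{equation}

A \emph{biclique} is a set $Y$ that induces a complete bipartite graph with at least $2t$ vertices in each side. A vertex $v$ \emph{splits} $Y$ if it has a neighbor in one side of $Y$ and at least $2t$ non-neighbors in the other. In that case $Y$ contains a brush at $v$. We say that $v$ is \emph{full} to $Y$ if $v\notin Y$ and $v$ has fewer than $2t$ non-neighbors in each side.

\begin{lemma}\label{lem:basic}
Let $Y$ be a biclique and $v$ a vertex.
\begin{itemize}
\item[(i)] If $v\notin Y$, then exactly one of the following holds: $v$ is anticomplete to $Y$, $v$ is full to $Y$, or $v$ splits $Y$.
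\item[(ii)] If $v$ splits a biclique that is anticomplete to $Y$, then either $v$ is anticomplete to $Y$ or $v$ has fewer than $t$ non-neighbors in each side of $Y$. In particular, $v$ does not split $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y^1,Y^2$ be the sides of $Y$. The three cases of (i) are mutually exclusive. Suppose that $v$ has a neighbor in $Y^1$, say, and does not split $Y$. Then $v$ has fewer than $2t$ non-neighbors in $Y^2$. So it has a neighbor in $Y^2$, and hence fewer than $2t$ non-neighbors in $Y^1$. This proves (i).

In (ii) we have $v\notin Y$, and by \eqref{eq:brush} there is no brush at $v$ in $Y$. The same argument now applies with $t$ in place of $2t$.
\end{proof}

The next lemma says that vertices splitting different, pairwise anticomplete bicliques rarely have a common neighbor away from those bicliques.

\begin{lemma}\label{lem:splitters}
Let $Y_1,\dots,Y_{2t+1}$ be pairwise anticomplete bicliques, and let $q_1,\dots,q_{2t+1}$ be distinct, pairwise nonadjacent vertices such that $q_i$ splits $Y_i$ for each $i$. Then no vertex is complete to $\{q_1,\dots,q_{2t+1}\}$ and anticomplete to $Y_1\cup\dots\cup Y_{2t+1}$.
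\end{lemma}

\begin{proof}
Suppose that $v$ is such a vertex. Then no $q_i$ lies in any $Y_j$. For $i\ne j$, write $i\to j$ if $q_i$ has a neighbor in $Y_j$. In that case $q_i$ has fewer than $t$ non-neighbors in each side of $Y_j$, by Lemma~\ref{lem:basic}(ii).

Suppose that $i\to j$ and $j\to i$. Since $q_j$ has $2t$ non-neighbors in one side of $Y_j$, that side contains a set $L_j$ of $t$ vertices adjacent to $q_i$ and not to $q_j$. Define $L_i\subseteq Y_i$ symmetrically. Then $(q_i,L_j)$ and $(q_j,L_i)$ are anticomplete brushes at $v$, contrary to \eqref{eq:brush}.

So there are at most $\binom{2t+1}{2}$ arcs, and some $j$ is the head of at most $t$ of them. Hence there is a set $L$ of $t$ vertices $q_i$ with $i\ne j$ that is anticomplete to $Y_j$. Now $(v,L)$ is a brush at $q_j$ that is anticomplete to $Y_j$. But $Y_j$ contains a brush at $q_j$, again contrary to \eqref{eq:brush}.
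\end{proof}

We now fix some parameters. Let $b$ be the integer from the Erd\H{o}s--Hajnal property of $D_t$, and put $h(k)=(k+\omega)^b$. Every set of $h(k)$ vertices of $G$ contains an independent set of size $k$. Let
\[
k_0=R(2t+1,\omega+1)+1,\qquad \Delta=h^{(8t)}\big((8t^2+1)k_0\big),\qquad r=20t^2\Delta,
\]
where $h^{(8t)}$ is the $8t$-fold iterate of $h$. These three numbers are polynomial, and $\Delta\ge\omega$.

A \emph{core} is a biclique with exactly $r$ vertices in each side. Every vertex of a core splits that core. A \emph{cell sequence} is a sequence of pairs $(X_i,C_i)$ such that
\begin{itemize}
\item the sets $C_i$, called \emph{cells}, are pairwise disjoint, and $X_i\subseteq C_i$ is a core;
\item every vertex of $C_i$ splits $X_i$;
\item for $i<j$, no vertex of $C_j$ splits $X_i$.
\end{itemize}
Every subsequence of a cell sequence is a cell sequence. By Lemma~\ref{lem:basic}(i), each vertex of a cell is anticomplete or full to each earlier core.

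\begin{lemma}\label{lem:select}
Let $(X_i,C_i)$, $i\in[\Delta]$, be a cell sequence. For each $i$, let $Y_i\subseteq X_i$ be a biclique with exactly $2t$ vertices in each side. Then some $k_0$ of the sets $Y_i$ are pairwise anticomplete.
\end{lemma}

\begin{proof}
For $i=\Delta,\Delta-1,\dots,1$ in turn, choose a biclique $Z_i\subseteq X_i\setminus Y_i$ with exactly $2t$ vertices in each side, such that
\begin{equation}\label{eq:generic}
\text{for all $j>i$, every vertex of $Y_j\cup Z_j$ that is full to $X_i$ is complete to $Z_i$.}
\end{equation}
This is possible because at most $2t+8t\Delta\cdot2t\le r-2t$ vertices are excluded from each side of $X_i$.

Write $Y_i=\{y_{i,p}:p\in[4t]\}$ and $Z_i=\{z_{i,p}:p\in[4t]\}$. Applying the defining property of $h$ a total of $8t$ times, we find $I\subseteq[\Delta]$ with $|I|=(8t^2+1)k_0$ such that the sets $\{y_{i,p}:i\in I\}$ and $\{z_{i,p}:i\in I\}$ are independent for every $p$.

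Let $i<j$ be in $I$. Since $z_{j,p}$ is not adjacent to $z_{i,p}$, it is not full to $X_i$, by \eqref{eq:generic}. So it is anticomplete to $X_i$. Hence the bicliques $Z_i$, $i\in I$, are pairwise anticomplete.

Fix $i\in I$ and $p\in[4t]$. Let $J$ be the set of $j\in I$ such that $j>i$ and $y_{j,p}$ has a neighbor in $X_i$. For $j\in J$, the vertex $y_{j,p}$ is full to $X_i$, and so it is complete to $Z_i$. It also splits $Z_j$, because it lies in $X_j\setminus Z_j$. Thus any vertex of $Z_i$ is complete to the independent set $\{y_{j,p}:j\in J\}$ and anticomplete to $\bigcup_{j\in J}Z_j$. Lemma~\ref{lem:splitters} gives $|J|\le2t$.

Therefore each $Y_i$ with $i\in I$ has edges to at most $8t^2$ of the sets $Y_j$ with $j\in I$ and $j>i$. A greedy choice gives $k_0$ pairwise anticomplete sets.
\end{proof}

Given a cell sequence, we say that a vertex $v$ \emph{clings} to $C_i$ if $v\notin C_i$, $v$ has a neighbor in $C_i$, and $v$ is not full to $X_i$. The following bound does not depend on the length of the sequence.

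\begin{lemma}\label{lem:cling}
Every vertex of $G$ clings to fewer than $\Delta$ cells of any cell sequence.
\end{lemma}

\begin{proof}
Suppose that $v$ clings to $\Delta$ cells, and delete all other terms of the sequence. If $v$ splits $X_i$, put $q_i=v$. Otherwise $v$ is anticomplete to $X_i$, and we let $q_i$ be a neighbor of $v$ in $C_i$. In both cases $q_i\notin X_i$ and $q_i$ splits $X_i$. So $q_i$ splits some biclique $Y_i\subseteq X_i$ with exactly $2t$ vertices in each side.

By Lemma~\ref{lem:select}, some $k_0$ of the $Y_i$ are pairwise anticomplete. By Lemma~\ref{lem:basic}(ii), at most one of these indices has $q_i=v$. For the others, of which there are at least $R(2t+1,\omega+1)$, the vertices $q_i$ are distinct neighbors of $v$, and $v$ is anticomplete to $Y_i$. Some $2t+1$ of these $q_i$ are pairwise nonadjacent, contrary to Lemma~\ref{lem:splitters}.
\end{proof}

It remains to find cells of small chromatic number. Put
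\[
m_0=2(2r+t)\Delta+1\qquad\text{and}\qquad M=2r\,R(t,\omega+1).
\]

\begin{lemma}\label{lem:common}
Let $X_1,\dots,X_{m_0}$ be pairwise anticomplete cores, and let $x$ be complete to all of them. Then some $X_i$ is split by fewer than $M$ non-neighbors of $x$.
\end{lemma}

\begin{proof}
Suppose not. Every vertex that splits $X_i$ has a neighbor in $X_i$. So for each $i$ there are $a_i\in X_i$ and an independent set $L_i\subseteq N(a_i)$ of $t$ non-neighbors of $x$, each of which splits $X_i$. Then $(a_i,L_i)$ is a brush at $x$.

Put $C_i=X_i\cup L_i$. By Lemma~\ref{lem:basic}(ii), no vertex of $C_i$ splits $X_j$ for $j\ne i$. So the pairs $(X_i,C_i)$ form a cell sequence. By Lemma~\ref{lem:cling}, there are fewer than $m_0(2r+t)\Delta=\binom{m_0}{2}$ ordered pairs $(i,j)$ such that some vertex of $C_i$ clings to $C_j$. Hence there are distinct $i,j$ such that no vertex of either of $C_i,C_j$ clings to the other.

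No vertex of $X_i$ is full to $X_j$, so $X_i$ is anticomplete to $C_j$. It follows that no vertex of $C_j$ is full to $X_i$, so $C_j$ is anticomplete to $C_i$. Then the brushes $(a_i,L_i)$ and $(a_j,L_j)$ contradict \eqref{eq:brush}.
\end{proof}

By Theorem~\ref{thm:many} with $T=D_t$, there is a polynomial quantity $\theta$ such that every $U\subseteq V(G)$ with $\chi(U)>\theta$ contains $\omega m_0$ pairwise anticomplete cores. Put $\theta'=2r\theta+\omega M$.

\begin{lemma}\label{lem:cell}
Let $U\subseteq V(G)$ with $\chi(U)>\theta$. Then $U$ contains a core $X$ such that the set of vertices of $U$ that split $X$ has chromatic number at most $\theta'$.
\end{lemma}

\begin{proof}
For a clique $K\subseteq U$, possibly empty, let $W_K$ be the set of vertices of $U$ that are complete to $K$. Choose $K$ maximal subject to $\chi(W_K)>\theta$. Then $W_K$ contains $\omega m_0$ pairwise anticomplete cores.

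By Lemma~\ref{lem:common}, for each $x\in K$, fewer than $m_0$ of these cores are split by $M$ or more non-neighbors of $x$. Since $|K|\le\omega$, one of the cores, say $X$, is split by fewer than $M$ non-neighbors of each $x\in K$. Let $C$ be the set of vertices of $U$ that split $X$. No vertex of $K$ splits $X$, so $|C\setminus W_K|\le\omega M$.

Every vertex of $C\cap W_K$ has a neighbor $x'\in X$, and so lies in $W_{K\cup\{x'\}}$. By the maximality of $K$, each of these $2r$ sets has chromatic number at most $\theta$. Hence $\chi(C)\le2r\theta+\omega M$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The theorem is trivial when $\omega(G)\le1$, so we keep the assumptions and notation of Section~\ref{sec:structure}.

Let $U_1=V(G)$. While $\chi(U_i)>\theta$, apply Lemma~\ref{lem:cell} to $U_i$ to obtain a core $X_i$. Let $C_i$ be the set of vertices of $U_i$ that split $X_i$, and put $U_{i+1}=U_i\setminus C_i$. This produces a cell sequence $(X_i,C_i)$, $i\in[n]$, such that
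\[
\chi(C_i)\le\theta'\ \text{ for all } i\in[n],\qquad\text{and}\qquad \chi(U_{n+1})\le\theta.
\]

Form a digraph on $[n]$ with an arc from $i$ to $j$ whenever some vertex of the core $X_i$ clings to $C_j$. By Lemma~\ref{lem:cling}, every out-degree is less than $2r\Delta$. So every subgraph of the underlying graph has a vertex of degree less than $4r\Delta$. We can therefore partition $[n]$ into at most $4r\Delta$ classes, none of which contains both ends of an arc.

Fix one such class $I$. We bound the chromatic number of $\bigcup_{i\in I}C_i$. Call distinct $i,j\in I$ \emph{linked} if some vertex of one of $X_i,X_j$ is full to the other.

\begin{claim}\label{cl:pairs}
Let $i,j\in I$ be distinct. If they are linked, then all but fewer than $4t$ vertices of $X_i$ are full to $X_j$. If they are not linked, then $X_i$ is anticomplete to $C_j$.
\end{claim}

\begin{proof}
By the choice of $I$, each vertex of $X_i$ is anticomplete to $C_j$ or full to $X_j$, and the same holds with $i$ and $j$ exchanged. This proves the second statement.

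Suppose that some vertex of $X_j$ is full to $X_i$. Then all but fewer than $4t$ vertices of $X_i$ are adjacent to it, and so are full to $X_j$. If instead some vertex of $X_i$ is full to $X_j$, then by the same argument some vertex of $X_j$ is full to $X_i$, and we are in the previous case.
\end{proof}

Let $F$ be the graph on $I$ whose edges are the linked pairs.

\begin{claim}\label{cl:quotient}
The graph $F$ is $P_5$-free and $\omega(F)\le\omega$. Consequently, $\chi(F)\le\omega^{d_0}$.
\end{claim}

\begin{proof}
Suppose that $i_1i_2i_3i_4i_5$ is an induced path of $F$. By Claim~\ref{cl:pairs}, and since $2r>8t$, we can choose $v\in X_{i_3}$ that is full to both $X_{i_2}$ and $X_{i_4}$. For the same reason, $v$ has a neighbor $a\in X_{i_2}$ that is full to $X_{i_1}$, and a neighbor $a'\in X_{i_4}$ that is full to $X_{i_5}$. Let $L$ be a set of $t$ neighbors of $a$ in one side of $X_{i_1}$. Let $L'$ be a set of $t$ neighbors of $a'$ in one side of $X_{i_5}$. Cores with unlinked indices are anticomplete. So $(a,L)$ and $(a',L')$ are anticomplete brushes at $v$, contrary to \eqref{eq:brush}.

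Next suppose that $J$ is a clique of $F$ of size $\omega+1$. For each $i\in J$ in turn, choose $x_i\in X_i$ that is full to $X_j$ for all $j\in J\setminus\{i\}$ and adjacent to all vertices chosen before it. Each of these two requirements excludes fewer than $4t\omega$ vertices of $X_i$. Since $2r>8t\omega$, the choice is possible. We obtain a clique of size $\omega+1$ in $G$, a contradiction.

The bound on $\chi(F)$ now follows from Theorem~\ref{thm:P5}.
\end{proof}

Let $G'$ be the graph on $\bigcup_{i\in I}C_i$ consisting of those edges of $G$ that join two distinct cells with unlinked indices.

\begin{claim}\label{cl:thin}
The maximum degree of $G'$ is less than $R(t,\omega+1)$.
\end{claim}

\begin{proof}
Suppose that $y\in C_i$ has at least $R(t,\omega+1)$ neighbors in $G'$. Some $t$ of them form a set $L$ that is independent in $G$. By Claim~\ref{cl:pairs}, $L$ is anticomplete to $X_i$.

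Take $y'\in L$, say $y'\in C_j$. Since $y'$ splits $X_j$, there is a brush at $y'$ in $X_j$. Moreover, $X_j$ is anticomplete to $C_i$. By \eqref{eq:brush}, there is no brush at $y'$ in $C_i$. Hence $y$ has fewer than $t$ neighbors in each side of $X_i$. In particular, $y\notin X_i$.

Since $y$ splits $X_i$, it has a neighbor $a\in X_i$. Choose a non-neighbor $a'$ of $y$ in the side of $X_i$ that does not contain $a$. Choose a set $L'$ of $t$ non-neighbors of $y$ in the side that contains $a$. Then $(y,L)$ and $(a',L')$ are anticomplete brushes at $a$, contrary to \eqref{eq:brush}.
\end{proof}

Give each vertex $v\in C_i$, $i\in I$, a triple of colors: its color in an optimal coloring of $G[C_i]$, the color of $i$ in an optimal coloring of $F$, and its color in an optimal coloring of $G'$. Every edge lies inside a cell, joins cells with linked indices, or belongs to $G'$. So adjacent vertices receive different triples.

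Using disjoint sets of colors for the different classes and for $U_{n+1}$, we conclude that
\[
\chi(G)\le\theta+4r\Delta\cdot\theta'\cdot\omega^{d_0}\cdot R(t,\omega+1).
\]
Every quantity on the right is polynomial. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:many}}\label{sec:many}
\setcounter{claim}{0}

We need three known results. A family of sets \emph{shatters} a set $S$ if every subset of $S$ is the intersection of $S$ with a member of the family. The \emph{VC-dimension} of the family is the largest size of a shattered set.

\begin{theorem}[Scott, Seymour and Spirkl \cite{SSS1}]\label{thm:biclique}
For every forest $T$ there is a constant $c_1$ such that, for all $s\ge2$, every $T$-free graph with no $K_{s,s}$ subgraph has chromatic number at most $s^{c_1}$.
\end{theorem}

\begin{theorem}[Buci\'c, Fox and Pham \cite{BFP}]\label{thm:rodl}
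If $T$ has the Erd\H{o}s--Hajnal property, then there is a constant $d\ge1$ with the following property. For every $\eps\in(0,\frac12)$ and every $T$-free graph $H$, there is $S\subseteq V(H)$ with $|S|\ge\eps^d|V(H)|$ such that $H[S]$ or its complement has maximum degree at most $\eps|S|$.
\end{theorem}

\begin{theorem}[Haussler and Welzl \cite{HW}]\label{thm:net}
There is an absolute constant $C\ge1$ with the following property. Consider a family of subsets of a finite probability space that has VC-dimension at most $D$, where $D\ge1$, and let $\eps\in(0,\frac12]$. Then some set of at most $CD/\eps^2$ points, each of positive measure, meets every member of the family of measure at least $\eps$.
\end{theorem}

Let $G$ be $\{T,mK_{r,r}\}$-free, and put $V=V(G)$ and $\omega=\omega(G)$. We may assume that $\omega\ge2$. In this section a quantity is \emph{polynomial} if it is at most $(2mr\omega)^c$ for some $c$ depending only on $T$. We cover $V$ by polynomially many sets that contain no induced $K_{r,r}$. The first claim shows that this suffices.

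\begin{claim}\label{cl:light}
If $G[U]$ is $K_{r,r}$-free, then $\chi(U)$ is polynomial.
\end{claim}

\begin{proof}
Let $b$ be the integer from the Erd\H{o}s--Hajnal property of $T$, and put $s=(r+\omega)^b$. Every set of $s$ vertices contains an independent set of size $r$. So $G[U]$ has no $K_{s,s}$ subgraph, and Theorem~\ref{thm:biclique} applies.
\end{proof}

Let $n=|V(T)|$, $\rho=R(n,\omega+1)$ and $D=n\rho^n+\rho$. Note that $D$ is polynomial.

\begin{claim}\label{cl:vc}
The family $\{N(v):v\in V\}$ has VC-dimension less than $D$.
\end{claim}

\begin{proof}
Let $(P,Q)$ be the bipartition of $T$, and suppose that a set $S$ of size $D$ is shattered. We can greedily choose pairwise disjoint independent sets $I_J\subseteq S$ of size $|Q|$, one for each $J\subseteq[\rho]$ with $|J|=|P|$. For each $J$, fix a bijection from $J$ to $P$ and one from $I_J$ to $Q$.

Since $S$ is shattered, there are vertices $v_1,\dots,v_\rho$ such that the following hold for every $J$.
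\begin{itemize}
\item If $j\notin J$, then $v_j$ has no neighbor in $I_J$.
\item If $j\in J$, then the neighbors of $v_j$ in $I_J$ correspond to the neighbors in $T$ of the vertex corresponding to $j$.
\end{itemize}
For $j\in J$, the vertex $v_j$ has a neighbor in the independent set $I_J$, so $v_j\notin I_J$. The vertices $v_j$ are distinct, because for $j\ne j'$ some $J$ contains $j$ but not $j'$. By the choice of $\rho$, the set $\{v_j:j\in J\}$ is independent for some $J$. Together with $I_J$ it induces a copy of $T$, a contradiction.
\end{proof}

With $d$ and $C$ as in Theorems~\ref{thm:rodl} and~\ref{thm:net}, put
\[
\eps_1=\frac1{16mr},\qquad z_1=\frac{CD}{\eps_1^2},\qquad \eps=\frac1{8z_1\omega},\qquad z=z_1+2mr,\qquad\delta=\eps^{d+1}.
\]
Then $z$ and $1/\delta$ are polynomial. For $Y\subseteq V$, let $A(Y)$ be the set of vertices that are anticomplete to $Y$. Let $\cF$ consist of all one-element subsets of $V$, and all sets $A(Y)$ such that $|Y|\le z$ and $G[A(Y)]$ is $K_{r,r}$-free.

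\begin{claim}\label{cl:measure}
For every probability measure $\mu$ on $V$ with rational values, some member of $\cF$ has measure at least $\delta$.
\end{claim}

\begin{proof}
Form a graph $H$ by replacing each $v\in V$ with a clique, possibly empty, of size proportional to $\mu(v)$. Two of these cliques are complete or anticomplete according to adjacency in $G$. No two vertices of $T$ have the same closed neighborhood, so $H$ is $T$-free.

Apply Theorem~\ref{thm:rodl} to $H$ and $\eps$ to obtain $S$. Let $\nu(v)$ be the proportion of $S$ that lies in the clique replacing $v$. Then $\nu$ is a probability measure on $V$, and $\mu\ge\eps^d\nu$. So it suffices to find a member of $\cF$ of $\nu$-measure at least $\eps$. In particular, we may assume that $\nu(v)<\eps$ for all $v$. Let $V_0$ be the support of $\nu$.

Suppose that the complement of $H[S]$ has maximum degree at most $\eps|S|$. Then the non-neighbors of each vertex of $V_0$ have total $\nu$-measure at most $\eps$. Let $K$ be a maximal clique of $G[V_0]$. Every vertex of $V_0\setminus K$ has a non-neighbor in $K$. So $1=\nu(V_0)\le2\omega\eps<1$, a contradiction.

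Hence $H[S]$ has maximum degree at most $\eps|S|$, and so $\nu(N(v))\le\eps$ for every $v\in V_0$. By Claim~\ref{cl:vc} and Theorem~\ref{thm:net}, there is $Z\subseteq V_0$ with $|Z|\le z_1$ that meets every neighborhood of $\nu$-measure at least $\eps_1$. Therefore
\[
\nu(A(Z))\ge1-2\eps z_1\ge\tfrac34,\qquad\text{and}\qquad \nu(N(v))<\eps_1\ \text{ for all } v\in A(Z).
\]

Take a maximal collection of pairwise anticomplete induced copies of $K_{r,r}$ in $G[A(Z)]$, and let $Y$ be the union of their vertex sets. Since $G$ is $mK_{r,r}$-free, $|Y|<2mr$. By maximality, $G[A(Y\cup Z)]$ is $K_{r,r}$-free, so $A(Y\cup Z)\in\cF$. Finally,
\[
\nu(A(Y\cup Z))\ge\tfrac34-2mr(\eps_1+\eps)\ge\tfrac12\ge\eps.\qedhere
\]
\end{proof}

For $v\in V$, let $\cF_v=\{F\in\cF:v\in F\}$. By Claim~\ref{cl:measure} and the minimax theorem, there is a probability measure $\lambda$ on $\cF$ with $\lambda(\cF_v)\ge\delta$ for every $v\in V$.

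\begin{claim}\label{cl:dual}
The family $\{\cF_v:v\in V\}$ has VC-dimension at most $16D^2z$.
\end{claim}

\begin{proof}
Suppose that it shatters $\{F_1,\dots,F_k\}$. Each $F_i$ either is a one-element set $Y_i$ or equals $A(Y_i)$ for some $Y_i$ with $|Y_i|\le z$. Let $W=Y_1\cup\dots\cup Y_k$. For $v\notin W$, the set $\{i:v\in F_i\}$ is determined by $N(v)\cap W$. By Claim~\ref{cl:vc} and the Sauer--Shelah lemma, this intersection takes at most $(|W|+1)^D$ values. Hence
\[
2^k\le kz+(kz+1)^D\le(4kz)^D.
\]
Since $\log_2x\le2\sqrt x$ for $x\ge1$, we get $k\le4D\sqrt{kz}$, as required.
\end{proof}

Apply Theorem~\ref{thm:net} to the family $\{\cF_v:v\in V\}$ and the measure $\lambda$. We obtain at most $16CD^2z/\delta^2$ members of $\cF$ whose union is $V$. This number is polynomial, and by Claim~\ref{cl:light} so is the chromatic number of each member of $\cF$. This completes the proof of Theorem~\ref{thm:many}.\qed

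\end{document}
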